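\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NQ}{\mathcal{N}_Q}
\newcommand{\tO}{\tilde O}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The exact finite-size correction for a model of particles with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles in a cube of side length $L$, with point interactions given by the weighted Dirichlet form of Albeverio, H{\o}egh-Krohn and Streit. Moser and Seiringer showed that, for fermions at fixed density, the interaction lowers the free energy by at most $O(N^{62/63}(\ln N)^{23/21})$. We prove that the change in the total free energy actually tends to zero, like $N^{-2/3}$, and we determine the constant. For fermions with $q\geq2$ spin states the change is asymptotic to $8\pi(1-1/q)/(DL^2)$, where $D$ is the mean inverse distance in the unit cube, uniformly down to zero temperature. We also obtain the corresponding formula for bosons, with or without a condensate. At positive temperature, the trace distance between the interacting and the non-interacting Gibbs state tends to zero.
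\end{abstract}

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 81Q10, 81V70, 82B10

\noindent\textbf{Keywords.} point interactions, Dirichlet form, Fermi gas, Bose gas, finite-size correction

\section{Introduction}

Zero-range interactions are a standard idealization for cold atomic gases. For two particles they are described by self-adjoint extensions of the Laplacian, labeled by the scattering length $a$ \cite{AGHH}. For more particles, a purely two-body point interaction need not be bounded from below. It is unstable for bosons, and stability for arbitrarily many spin-$\frac12$ fermions is the subject of a very recent preprint of Goto \cite{Go}.

A different many-body model, which is non-negative by construction, goes back to Albeverio, H{\o}egh-Krohn and Streit \cite{AHS}. It is given by a Dirichlet form whose weight is built from the zero-energy scattering solutions $|x_i-x_j|^{-1}-a^{-1}$, $a\le 0$, of all pairs. Frank and Seiringer \cite{FS} proved a Lieb--Thirring inequality for it, and Ferretti and Teta \cite{FT} identified the boundary conditions that such forms impose at particle collisions. The interaction of each pair is weakened by all the other particles. Moser and Seiringer \cite{MS} proved that, as a result, the free energy density of the fermionic model equals that of the ideal gas. Their estimate on the difference of the total free energies is of order $N^{62/63}(\ln N)^{23/21}$. We are not aware of a later improvement, or of a corresponding result for bosons.

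Here we find the exact size of this difference, for both statistics. It is of order $L^{-2}$, like the lowest kinetic energy of a single particle in the box. The next section contains the precise statements, and the remaining sections contain the proofs.

\section{Model and main results}

Let $\Lambda=(0,L)^3$, $N\ge3$, $\rho=N/L^3$ and
\begin{equation}
g(\vec x)=\sum_{1\le i<j\le N}\Big(\frac1{|x_i-x_j|}+\alpha\Big),\qquad \alpha=-\frac1a\ge0 .
\end{equation}
The case $\alpha=0$ is the one in the main theorem of \cite{MS}. Let $\mathcal H$ be the symmetric (bosons) or antisymmetric (fermions) subspace of $L^2((\Lambda\times\{1,\dots,q\})^N)$. In the symbol $\pm$, the upper sign refers to bosons. Integrals over particle configurations include the sums over spins. The model is defined by the form
\begin{equation}
\E_g(\psi)=\sum_{i=1}^N\int g^2\,|\nabla_i\psi|^2
\end{equation}
on the symmetric, respectively antisymmetric, functions in $H^1(\R^{3N};g^2\dd\vec x)$ supported in $\overline\Lambda{}^N$. The map $\psi\mapsto g\psi$ is unitary from the weighted $L^2$ space onto $\mathcal H$, and we use it to regard the associated operator $H_g$ as acting on $\mathcal H$. Let $H_0=-\sum_i\Delta_i$ with Dirichlet boundary conditions. With $T=1/\beta$ we write
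\[
F[H]=-T\ln\tr e^{-\beta H},\qquad F_g=F[H_g],\qquad F=F[H_0],
\]
and we denote the Gibbs states by $\Gamma_g$ and $\Gamma_0$. For $\beta=\infty$ all quantities are defined as limits, so that $F_g$ and $F$ are ground state energies.

The answer involves the condensate fraction. For $0\le\theta\le1$ and $z\in[0,1]^3$ let
\begin{equation}
\nu_\theta(z)=1-\theta+8\theta\prod_{m=1}^3\sin^2(\pi z_m),\qquad
D(\theta)=\iint_{[0,1]^6}\frac{\nu_\theta(z)\nu_\theta(z')}{|z-z'|}\dd z\dd z' ,
\end{equation}
and
\begin{equation}
A(\theta)=1+\frac{19}8\theta^2\pm\frac{1-\theta^2}q,\qquad
\Phi(\theta)=\frac{8\pi A(\theta)}{L^2\,(D(\theta)+\alpha L)} .
\end{equation}
Let $n_o$ be the number of particles in the lowest one-particle orbital, and let $\EE$ denote expectation in the \emph{non-interacting} state $\Gamma_0$.

\begin{theorem}\label{thm:main}
Fix $q\ge1$, $\eta_0>0$ and $\alpha_0\ge0$. There are $C$ and $N_0$ such that, for fermions and for bosons,
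\begin{equation}\label{main}
\big|F-F_g-\EE\,\Phi(n_o/N)\big|\le\frac{C\,N^{-1/13}}{L^2(1+\alpha L)}
\end{equation}
whenever $N\ge N_0$, $\eta_0\le\beta\rho^{2/3}\le\infty$ and $0\le\alpha\le\alpha_0\rho^{1/3}$. For fermions, $\EE\,\Phi(n_o/N)$ may be replaced by $\Phi(0)$.

In particular, for $\alpha=0$ and fixed $\rho>0$ and $0<\beta\le\infty$,
\begin{equation}\label{limit}
\lim_{N\to\infty}L^2\,(F-F_g)=
\begin{cases}
8\pi(1-1/q)/D(0)&\text{for fermions},\\
8\pi A(\theta_*)/D(\theta_*)&\text{for bosons},
\end{cases}
\end{equation}
where $\theta_*=[1-\rho_c/\rho]_+$ and $\rho_c=q\,\zeta(3/2)(4\pi\beta)^{-3/2}$.
\end{theorem}

The limit \eqref{limit} is strictly positive, except for spinless fermions, which do not feel the interaction at all. Thus the bound $N^{62/63}(\ln N)^{23/21}$ of \cite{MS} is replaced by $N^{-2/3}$, and this order is optimal. The fermionic limit depends on neither density nor temperature; numerically, $D(0)\approx1.8823$. For fixed $\alpha>0$ the difference is of order $N^{-1}$. We have not tried to optimize the exponent $1/13$ in the relative error.

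The model is also trivial at the level of states.

\begin{theorem}\label{thm:state}
Fix $q\ge1$, $\rho>0$, $\alpha\ge0$ and $0<\beta<\infty$. For fermions and for bosons, $\|\Gamma_g-\Gamma_0\|_1\le CN^{-1/3}$ with $C$ independent of $N$.
\end{theorem}

Hence all uniformly bounded observables, local or not, have asymptotically the same expectation in the two states. For example, the bosonic model has the same condensate fraction as the ideal gas.

The form of $\Phi$ can be understood from the heuristic remark in \cite{MS} that a colliding pair has an effective scattering length $a_{\rm eff}$, with $-1/a_{\rm eff}$ given by the remaining terms in $g$. Typically these terms add up to $\frac12N^2(\alpha+D(\theta)/L)$. For fermions, inserting this value into the first-order correction $4\pi a(1-1/q)\rho N$ for a dilute gas gives $-\Phi(0)$. For repulsive pair potentials, corrections of this type are studied in \cite{LSS,S1,S2}. Here the interaction is attractive and of many-body type, and its effect has to be computed with an error that vanishes for the whole system.

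\section{Outline of the proof}

Localization in small boxes costs far more than $L^{-2}$, so we work in $\Lambda$ throughout. In Section~\ref{sec:red} we prove an operator inequality $H_g\ge H_K-W$. Here $H_K$ is a kinetic energy that differs from $H_0$ only at momenta above a cutoff $K$, and $W$ is a bounded operator. This inequality plays the role of the Dyson lemma with momentum cutoff of Lieb, Seiringer and Solovej \cite{LSS}. In Section~\ref{sec:free} we show that the cutoff hardly affects the ideal gas, and we compute $\overline W=\tr W\Gamma_0$.

It then remains to show that $F_g\approx F-\overline W$. The upper bound is proved with trial functions in Section~\ref{sec:up}. The lower bound is proved in Section~\ref{sec:low}, by perturbation theory if $T\ge N^{-1/2}$ and by comparison with the free ground state otherwise. Section~\ref{sec:end} completes the proofs of both theorems.

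By scaling we may assume that $\rho=1$, i.e., $L^3=N$. We may also assume $\beta<\infty$, since \eqref{main} passes to the limit $\beta\to\infty$ at fixed $N$. The constants $c,C>0$ depend only on $q,\eta_0,\alpha_0$, and $N$ is large. We write $X\lesssim Y$ for $X\le C(\ln N)^CY$, and $X=\tO(Y)$ for $|X|\lesssim Y$. A quantity is \emph{negligible} if it is $O(N^{-m})$ for every $m$, uniformly in $\beta$ and $\alpha$. We set
\begin{equation}
b=N^2\Big(\alpha+\frac1L\Big),\qquad \delta=\frac Nb=\frac1{L^2(1+\alpha L)},\qquad
G(\theta)=\frac{N^2}2\Big(\alpha+\frac{D(\theta)}L\Big).
\end{equation}
Then $b\ge N^{5/3}$, $c/N\le\delta\le N^{-2/3}$, and
\begin{equation}\label{Phi}
cb\le G(\theta)\le Cb,\qquad \Phi(\theta)=\frac{4\pi NA(\theta)}{G(\theta)},\qquad |\Phi(\theta)|+|\Phi'(\theta)|\le C\delta .
\end{equation}
The eigenfunctions and eigenvalues of the Dirichlet Laplacian $-\Delta_\Lambda$ are
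\[
u_k(x)=\sqrt{8/N}\,\prod_{m=1}^3\sin(\pi k_mx_m/L),\qquad e_k=\pi^2|k|^2/L^2,\qquad k\in\{1,2,\dots\}^3 .
\]
The lowest orbital is $o=(1,1,1)$. We shall often use that $u_k^2\le8/N$, and that $e_k-e_o\ge e_k/2$ for $k\ne o$. Annihilation operators are denoted by $a_\sigma(f)$, with $a_{k\sigma}=a_\sigma(u_k)$ and $a_\sigma(x)=\sum_ku_k(x)a_{k\sigma}$.

\section{Reduction to a bounded interaction}\label{sec:red}

For $K>0$ and $y\in\Lambda$ define
\begin{equation}
\chi(e)=\min\{1,(K^2/e)^{7/8}\},\qquad t_k=e_k\big(2\chi(e_k)-\chi(e_k)^2\big),\qquad
\chi_y=\sum_k\chi(e_k)u_k(y)u_k .
\end{equation}
Thus $t_k=e_k$ for $e_k\le K^2$, while $K^2(e_k/K^2)^{1/8}\le t_k\le e_k$ for $e_k>K^2$. The exponent $7/8$ is chosen so that $t_k$ grows like a power and $\chi_y$ is square integrable. Indeed, comparison of the sum with an integral gives
\begin{equation}\label{chinorm}
\|\chi_y\|^2\le C\int_{\R^3}\chi(p^2)^2\dd p\le CK^3 .
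\end{equation}

\subsection{One particle and fixed centers}

\begin{lemma}\label{lem:one}
Let $y_1,\dots,y_n\in\Lambda$ be distinct, $w_j(x)=|x-y_j|^{-1}$, and $w=w_0+\sum_{j=1}^nw_j$ with a constant $w_0>0$. If $f\in H^1(\R^3;w^2\dd x)$ is supported in $\overline\Lambda$ and $\phi=wf$, then
\begin{equation}\label{one}
\int w^2|\nabla f|^2\ge\sum_kt_k|\av{u_k|\phi}|^2-\frac{4\pi}{w_0}\sum_{j=1}^n|\av{\chi_{y_j}|\phi}|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let first $f\in C_c^\infty(\Lambda)$ and $\xi_j=f(y_j)$. As is customary for point interactions \cite{AGHH}, we subtract the singular part and set $\phi_0=\phi-\sum_j\xi_jw_j$. Then
\[
\nabla\phi_0=w\nabla f+\sum_j(f-\xi_j)\nabla w_j\in L^2(\R^3).
\]
The cross terms in $\|\nabla\phi_0\|^2$ that contain $\nabla f$ are
\[
\int_{\R^3}w\,\nabla|f-\xi_j|^2\cdot\nabla w_j=-4\pi w_0|\xi_j|^2-\sum_{l=1}^n\int_{\R^3}|f-\xi_j|^2\,\nabla w_l\cdot\nabla w_j .
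\]
In this integration by parts, the first term on the right is the flux at infinity. The flux through a sphere of radius $r$ around any of the centers is $O(r)$. We add the remaining terms of $\|\nabla\phi_0\|^2$, symmetrize in $j,l$, and use $\int\nabla w_j\cdot\nabla w_l=4\pi/|y_j-y_l|$ for $j\neq l$. The result is
\begin{equation}\label{ident}
\int w^2|\nabla f|^2=\|\nabla\phi_0\|^2+4\pi w_0\sum_j|\xi_j|^2+4\pi\sum_{j<l}\frac{|\xi_j-\xi_l|^2}{|y_j-y_l|} .
\end{equation}
Let $u$ be a finite linear combination of the $u_k$. Its extension by zero is Lipschitz, so
\[
\av{\phi|-\Delta_\Lambda u}=\av{\nabla\phi_0|\nabla u}+4\pi\sum_j\bar\xi_j\,u(y_j).
\]
The Schwarz inequality and \eqref{ident} yield
\begin{equation}\label{dual}
\int w^2|\nabla f|^2\ge2\re\av{\phi|-\Delta_\Lambda u}-\|\nabla u\|^2-\frac{4\pi}{w_0}\sum_j|u(y_j)|^2 .
\end{equation}

This extends to all $f$ in the lemma by density. Indeed, away from the centers $w$ is bounded above and below. Near a center, mollification converges in the weighted norm, since the mollifications of $|x|^{-2}$ are bounded by $C|x|^{-2}$. Finally, we take $u=\sum_{|k|\le m}\chi(e_k)\av{u_k|\phi}u_k$ in \eqref{dual} and let $m\to\infty$, using \eqref{chinorm}.
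\end{proof}

\subsection{A lower bound on $H_g$}

The function $g_i=g-\sum_{j\ne i}|x_i-x_j|^{-1}$ does not depend on $x_i$, and $g_i\ge cb$ on $\Lambda^N$. Define
\begin{equation}
B_i=\sum_{j\ne i}\big(|\chi_{x_j}\rangle\langle\chi_{x_j}|\big)_i,\qquad B=\sum_iB_i,\qquad W=4\pi\sum_ig_i^{-1}B_i .
\end{equation}
The rank-one operators act on the variable $x_i$, with the other positions as parameters. In particular, $B_i$ commutes with all functions of the other positions. The operators $B$ and $W$ are permutation invariant, and
\begin{equation}\label{crude}
\|B_i\|\le CNK^3,\qquad 0\le W\le Cb^{-1}B .
\end{equation}
Let $H_K=\sum_{k,\sigma}t_k\,a_{k\sigma}^*a_{k\sigma}$.

\begin{proposition}\label{prop:op}
For every $K>0$ we have $H_g\ge H_K-W$ as quadratic forms. In particular, $e^{-\beta H_g}$ is trace class for all $\beta>0$, and $F_g\ge F[H_K-W]$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:one} in the variable $x_i$, with $w_0=g_i$. Integrate over the other variables and sum over $i$. The second statement follows from the min-max principle.
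\end{proof}

\subsection{Bounds on $B_i$ and $g_i$}

Let $\M(\vec x)$ be the largest number of particles in any of the cells $z+[0,1)^3$, $z\in\mathbb Z^3$.

\begin{lemma}\label{lem:M}
Let $K\ge1$. If $Y\ge0$ is a bounded function of the positions other than $x_i$, then $YB_i\le CK^4Y\M$. In particular, $W\le CK^4\delta\M$.
\end{lemma}

\begin{proof}
For fixed $(x_j)_{j\ne i}$, the norm of $B_i$ equals that of the Gram matrix $\av{\chi_{x_j}|\chi_{x_l}}$. Since $\chi(e)^2\le CK^4(1+e)^{-7/4}$, this matrix is bounded, as a form, by $CK^4$ times the matrix $(1-\Delta_\Lambda)^{-7/4}(x_j,x_l)$. The Dirichlet heat kernel is dominated by the free one, hence
\[
0\le(1-\Delta_\Lambda)^{-7/4}(x,y)\le C\int_0^\infty s^{-3/4}e^{-s-|x-y|^2/(4s)}\dd s\le Ce^{-|x-y|/2}.
\]
The row sums of the last matrix are therefore at most $C$ times the largest number of the points $(x_j)_{j\ne i}$ in a cell. This number is at most $\M$ for every $x_i$.
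\end{proof}

For $z\in[0,1]^3$ let $v_\theta(z)=\int_{[0,1]^3}\nu_\theta(z')|z-z'|^{-1}\dd z'-D(\theta)$. Then $|v_\theta|\le C$ and $\int v_\theta\nu_\theta=0$. Suppressing $\theta$ in the notation, we put
\begin{equation}
X=\frac1N\sum_jv_\theta(x_j/L),\qquad X_i=\frac1N\sum_{j\ne i}v_\theta(x_j/L)=X+O(1/N).
\end{equation}
The next lemma is an instance of Onsager's argument \cite{On}.

\begin{lemma}\label{lem:ons}
For every $\theta\in[0,1]$ we have $g_i\ge G(\theta)-Cb\,(|X_i|+L^{-2})$ on $\Lambda^N$.
\end{lemma}

\begin{proof}
The function $h(z)=(1-e^{-L|z|})/|z|$ has a positive Fourier transform. Moreover, $h(0)=L$, and $|z|^{-1}-h$ is non-negative with integral $4\pi L^{-2}$. Let $z_j=x_j/L$. The measure $\sum_{j\ne i}\delta_{z_j}-N\nu_\theta$ has non-negative energy with respect to $h$. Since $\nu_\theta\le8$ and $Nh(0)=N^2L^{-2}$, this gives
\[
2\sum_{j<l,\ j,l\ne i}\frac1{|z_j-z_l|}\ge N^2\big(D(\theta)+2X_i-CL^{-2}\big).
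\]
Divide by $2L$ and add $\alpha N(N-1)/2$.
\end{proof}

\section{Bounds for non-interacting particles}\label{sec:free}

From now on $K=\ln N$, with one exception: for bosons in Subsection~\ref{ss:cold}, where $T\le N^{-1/2}$, we take $K=N^{-1/4}\ln N$. Let $e_F$ be the highest one-particle energy occupied in a ground state of $H_0$, so that $e_F=e_o$ for bosons. For both choices of $K$ we have $K^2\ge2e_F$ and $\beta K^2\ge c(\ln N)^2$. By a dyadic decomposition,
\begin{equation}\label{tail}
\sum_{e_k>K^2}e^{-\beta t_k/4}\le C(KL)^3\sum_{j\ge0}8^j\exp\big(-\tfrac14\beta K^22^{j/4}\big),
\end{equation}
which is negligible.

\subsection{Occupation numbers}

Let $\Gamma_K$ be the Gibbs state of $H_K$. Both $\Gamma_0$ and $\Gamma_K$ are mixtures of occupation number states, i.e., of normalized joint eigenvectors of the operators $n_{k\sigma}=a^*_{k\sigma}a_{k\sigma}$. Let $n_k=\sum_\sigma n_{k\sigma}$. For $K=\ln N$ we call such a state, and the sequence $n=(n_k)$, \emph{regular} if
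\begin{equation}
n_k=0\ \text{ for } e_k>K^2,\qquad\text{and}\qquad n_ke_k\le qK^2\ \text{ for } k\ne o .
\end{equation}

\begin{lemma}\label{lem:cut}
For both choices of $K$, the quantities $F-F[H_K]$ and $\|\Gamma_0-\Gamma_K\|_1$ are negligible. For $K=\ln N$, the states that are not regular have negligible total probability in $\Gamma_0$.
\end{lemma}

\begin{proof}
Suppose that $(k,\sigma)$ with $e_k>K^2$ is occupied. For bosons, move one particle from there to $(o,1)$. For fermions, move it to the first empty one among the $N$ one-particle states of a fixed ground state configuration. This map is at most $N$-to-one. For both Hamiltonians it lowers the energy by at least $t_k-e_F\ge t_k/2$. Hence $(k,\sigma)$ is occupied with probability at most $Ne^{-\beta t_k/2}$. By \eqref{tail}, the probability that any such state is occupied is negligible in both ensembles. On all other configurations $H_0$ and $H_K$ agree, which proves the first claim.

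For fermions, the second regularity condition follows from the first. For bosons, moving $m$ particles from $(k,\sigma)$ to $(o,\sigma)$ shows that in $\Gamma_0$
\begin{equation}\label{geom}
\mathbb P(n_{k\sigma}\ge m)\le e^{-\beta m(e_k-e_o)},\qquad k\ne o .
\end{equation}
Thus $\mathbb P(n_{k\sigma}e_k>K^2)\le e^{-\beta K^2/2}$, and it suffices to sum over $\sigma$ and $e_k\le K^2$.
\end{proof}

\subsection{Correlation functions}

The $m$-point function of a symmetric density $f$ on $\Lambda^N$ is $\frac{N!}{(N-m)!}\int f\dd x_{m+1}\cdots\dd x_N$.

\begin{lemma}\label{lem:corr}
Let $\Psi$ be an occupation number state. The $m$-point function of $|\Psi|^2$ is at most $m!\,8^m$, and
\begin{equation}\label{expM}
\av{\Psi|e^{\M/20}|\Psi}\le CN .
\end{equation}
If $\Psi$ is regular, then also
\begin{equation}\label{grad}
\frac{N!}{(N-m)!}\int|\nabla_1\Psi|^2\dd x_{m+1}\cdots\dd x_N\le m!\,8^mK^2 ,
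\end{equation}
and the $m$-point function of $|\nabla\Psi|^2=\sum_i|\nabla_i\Psi|^2$ is at most $m!\,8^mNK^2$.
\end{lemma}

\begin{proof}
The $m$-point function of $|\Psi|^2$ equals $\sum_{\vec\sigma}\|a_{\sigma_1}(x_1)\cdots a_{\sigma_m}(x_m)\Psi\|^2$. For fixed $\vec\sigma$, two vectors $a_{k_1\sigma_1}\cdots a_{k_m\sigma_m}\Psi$ are orthogonal unless their index tuples are permutations of each other. By the Schwarz inequality, the $m$-point function is therefore at most
\[
m!\sum_{\vec k,\vec\sigma}\prod_{i=1}^mu_{k_i}(x_i)^2\,\|a_{k_1\sigma_1}\cdots a_{k_m\sigma_m}\Psi\|^2\le m!\,(8/N)^mN^m .
\]
If $\mathcal N$ is the number of particles in a unit cell, it follows that $\av{\binom{\mathcal N}m}\le8^m$. Hence $\av{(1+\frac1{16})^{\mathcal N}}\le2$, and summation over the cells gives \eqref{expM}.

The same argument proves \eqref{grad}, since $|\nabla u_k|^2\le8K^2/N$ for the occupied orbitals. For the terms $i>m$ in $|\nabla\Psi|^2$ we use $\int|\nabla_i\Psi|^2\dd x_i\le K^2\int|\Psi|^2\dd x_i$.
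\end{proof}

Let $\av{\,\cdot\,}_n$ denote the state $\Gamma_0$ conditioned on $n=(n_k)$, and let $\rho_2$ be its two-point function.

\begin{lemma}\label{lem:two}
If $n$ is regular and $\theta=n_o/N$, then
\begin{equation}\label{two}
\int_\Lambda\rho_2(x,x)\dd x=NA(\theta)+\tO(L^2),\qquad
\big\|\rho_2(L\,\cdot\,,L\,\cdot\,)-\nu_\theta\otimes\nu_\theta\big\|_{L^2([0,1]^6)}\lesssim N^{-1/6}.
\end{equation}
\end{lemma}

\begin{proof}
Given $n$, the spin configurations in different orbitals are independent and uniformly distributed. Hence $\av{\sum_\sigma n_{k\sigma}n_{l\sigma}}_n=n_kn_l/q$ for $k\ne l$, and
\begin{equation}\label{rho2}
\rho_2(x,y)=\rho_1(x)\rho_1(y)\pm\frac1qJ(x,y)-\sum_kn_ku_k(x)^2u_k(y)^2 ,
\end{equation}
where $\rho_1=\sum_kn_ku_k^2$ and $J(x,y)=\sum_{k\ne l}n_kn_l(u_ku_l)(x)(u_ku_l)(y)$. The last term in \eqref{rho2} is $O(1/N)$.

The functions $s_k(z)=Nu_k(Lz)^2$ on the unit cube satisfy $\int s_k=1$ and $\int s_ks_l=(3/2)^r$, where $r$ is the number of indices $m$ with $k_m=l_m$. Write $k\sim l$ if $r\ge1$. By regularity, only $|k|\le KL$ occurs, and $n_k\lesssim L^2/|k|^2$ for $k\ne o$. The sum of these $n_k$ over a plane $k_m=\text{const}$ is thus $\tO(L^2)$. Consequently
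\begin{equation}\label{planes}
\sum_{k\sim l,\ (k,l)\ne(o,o)}n_kn_l\lesssim NL^2,\qquad \sum_{k\ne o}n_k^2\lesssim L^4 .
\end{equation}
It follows that $N\int\rho_2(x,x)\dd x=N^2+\frac{19}8n_o^2\pm\frac1q(N^2-n_o^2)+\tO(NL^2)$, which is the first claim.

Since $s_k-1$ and $s_l-1$ are orthogonal unless $k\sim l$, we also obtain
\begin{equation}\label{rho1}
\|\rho_1(L\,\cdot\,)-\nu_\theta\|_2^2=\Big\|\frac1N\sum_{k\ne o}n_k(s_k-1)\Big\|_2^2\lesssim L^{-1}.
\end{equation}
Finally, let $\gamma(x,y)=\sum_{k\ne o}n_ku_k(x)u_k(y)$. Then
\[
J=\gamma^2+2n_ou_o(x)u_o(y)\gamma-\sum_{k\ne o}n_k^2u_k(x)^2u_k(y)^2 ,
\]
so $|J|\le24|\gamma|+\tO(L^{-2})$. Moreover, $\|\gamma(L\,\cdot\,,L\,\cdot\,)\|_2^2=N^{-2}\sum_{k\ne o}n_k^2\lesssim L^{-2}$. This proves the second claim.
\end{proof}

\subsection{The expected interaction energy}

\begin{proposition}\label{prop:W}
For $K=\ln N$, the number $\overline W=\tr W\Gamma_0$ satisfies
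\[
\overline W=\EE\,\Phi(n_o/N)+\tO(\delta N^{-1/12}).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cut} and \eqref{crude} it suffices to compute $\av W_n$ for regular $n$. Let $\theta=n_o/N$ and $G=G(\theta)$. Since $\chi=1$ on the occupied orbitals, $\av B_n=\int\rho_2(x,x)\dd x$. Hence $4\pi\av B_n/G=\Phi(\theta)+\tO(\delta/L)$.

Both $|z-z'|^{-1}$ and $v_\theta(z)v_\theta(z')$ belong to $L^2([0,1]^6)$. So \eqref{two} gives $\av g_n=G+\tO(bN^{-1/6})$ and $\av{X^2}_n\lesssim N^{-1/6}$. By symmetry, $0\le\av{g-g_i}_n\le2\av g_n/N$. With Lemma~\ref{lem:ons} we conclude that
\[
\av{|g_i-G|}_n=\av{g_i-G}_n+2\av{[G-g_i]_+}_n\lesssim bN^{-1/12}.
\]
Now $|g_i^{-1}-G^{-1}|\le Cb^{-1}\min\{1,|g_i-G|/b\}$. By \eqref{expM}, the event $\M>(\ln N)^2$ has negligible probability. Lemma~\ref{lem:M} therefore yields
\[
\Big|\av W_n-\frac{4\pi}G\av B_n\Big|\le\frac{CK^4}b\sum_i\big\langle\M\min\{1,|g_i-G|/b\}\big\rangle_n\lesssim\delta N^{-1/12}. \qedhere
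\]
\end{proof}

\section{An upper bound on the free energy}\label{sec:up}

\begin{proposition}\label{prop:up}
We have $F_g\le F-\overline W+\tO(\delta N^{-1/9})$.
\end{proposition}

\begin{proof}
Let $R=N^{-5/9}$, let $U$ be the uniform probability density on $\{|x|<R\}$, and let $\varphi=U*|\cdot|^{-1}$. Thus $\varphi=1/|x|$ for $|x|\ge R$, and $\varphi=(3R^2-|x|^2)/(2R^3)$ otherwise. In particular, $\varphi\le\min\{1/|x|,3/(2R)\}$ and $|\nabla\varphi|\le\varphi/R$. The function $\tilde g=\sum_{i<j}(\varphi(x_i-x_j)+\alpha)$ satisfies
\begin{equation}\label{gt}
cb\le\tilde g\le g,\qquad \tilde g\le g_i+\frac{3N}{2R}\le(1+CN^{-1/9})\,g_i
\end{equation}
on $\Lambda^N$, as well as
\begin{equation}\label{dgt}
|\nabla\ln\tilde g|^2\le\frac1{R^2\tilde g^2}\sum_i\Big(\sum_{j\ne i}\varphi(x_i-x_j)\Big)^2\le\frac{3N}{R^3\tilde g}\le CN .
\end{equation}

On the span of the regular occupation number states, consider the form $\mathcal Q(\Psi)=\E_g(\Psi/\tilde g)$. Since $\|g\Psi/\tilde g\|\ge\|\Psi\|$ and $\mathcal Q\ge0$, the min-max principle shows that the eigenvalues of $\mathcal Q$ are upper bounds for those of $H_g$. Peierls' inequality then gives
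\begin{equation}\label{peierls}
e^{-\beta F_g}\ge\sum_{\Psi\ \text{regular}}e^{-\beta\mathcal Q(\Psi)} .
\end{equation}
Fix a regular $\Psi$. An integration by parts, as in \cite[Remark~2]{FS}, shows that
\begin{equation}\label{Q}
\mathcal Q(\Psi)=\av{\Psi|H_0|\Psi}-4\pi\sum_{i\ne j}\int\frac{U(x_i-x_j)}{\tilde g}|\Psi|^2
+\int\Big(\frac{g^2}{\tilde g^2}-1\Big)|\nabla\Psi-\Psi\nabla\ln\tilde g|^2 .
\end{equation}

The difference $Y=g-\tilde g$ is a sum over pairs of a non-negative function with integral $O(R^2)$ and square integral $O(R)$. By \eqref{dgt} and Lemma~\ref{lem:corr} with $m\le4$, the last term in \eqref{Q} is at most
\[
C\int\Big(\frac Yb+\frac{Y^2}{b^2}\Big)\big(|\nabla\Psi|^2+N|\Psi|^2\big)
\lesssim N\Big(\frac{NR^2}b+\frac{NR+N^2R^4}{b^2}\Big)\lesssim\delta N^{-1/9}.
\]

For the second term in \eqref{Q}, let
\[
\omega(x_1,x_2)=N(N-1)\int g_1^{-1}|\Psi|^2\dd x_3\cdots\dd x_N ,
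\]
extended by zero outside $\Lambda^2$. Then $\av{\Psi|W|\Psi}=4\pi\int\omega(y,y)\dd y\le C\delta$. As $g_1$ does not depend on $x_1$, Lemma~\ref{lem:corr} shows that $\omega$ is Lipschitz in $x_1\in\R^3$ with constant $CK/b$. Using \eqref{gt}, we find
\begin{align*}
4\pi\sum_{i\ne j}\int\frac{U(x_i-x_j)}{\tilde g}|\Psi|^2&\ge4\pi(1-CN^{-1/9})\iint U(x-y)\,\omega(x,y)\dd x\dd y\\
&\ge\av{\Psi|W|\Psi}-C\delta\,(N^{-1/9}+KR).
\end{align*}
Thus $\mathcal Q(\Psi)\le\av{\Psi|H_0-W|\Psi}+\tO(\delta N^{-1/9})$. We insert this into \eqref{peierls} and apply Jensen's inequality for the free Gibbs distribution conditioned on regularity. By Lemma~\ref{lem:cut}, the conditioning causes only negligible errors.
\end{proof}

\section{A lower bound on the free energy}\label{sec:low}

\subsection{Temperatures above $N^{-1/2}$}

\begin{proposition}\label{prop:warm}
Let $T\ge N^{-1/2}$, $K=\ln N$ and $\lambda\in\{1,2\}$. Then
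\[
F[H_K-\lambda W]\ge F-\lambda\overline W-\tO(\delta N^{-1/12}).
\]
\end{proposition}

\begin{proof}
Let $\ve=N^{-1/12}$, and let $\Pi$ be the indicator function of $\{\M\le(\ln N)^2\}$. The Schwarz inequality for $W\geq0$ and Lemma~\ref{lem:M} give $\lambda W\le W_1+W_2$, where
\[
W_1=(1+\ve)\lambda\,\Pi W\Pi,\qquad W_2=C\ve^{-1}K^4\delta\,\M(1-\Pi).
\]
These operators act on orthogonal subspaces. Since $\beta\delta\le N^{-1/6}$, we have $\beta\|W_1\|\lesssim N^{-1/6}$ and $\beta W_2\le\M/40$. Therefore
\[
e^{\beta(W_1+W_2)}\le1+\big(1+\tO(\ve)\big)\beta\lambda\,\Pi W\Pi+(1-\Pi)e^{\M/40}.
\]
By \eqref{expM}, the expectation of the last term in $\Gamma_K$ is at most $CNe^{-(\ln N)^2/40}$, which is negligible. Together with \eqref{crude} and Lemma~\ref{lem:cut}, this also shows that $\tr\Pi W\Pi\,\Gamma_K-\overline W$ is negligible. The Golden--Thompson inequality gives
\[
F[H_K-\lambda W]\ge F[H_K]-T\ln\tr\big(e^{\beta(W_1+W_2)}\Gamma_K\big).
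\]
The claim now follows from $\ln(1+x)\le x$, $\overline W\le C\delta$ and Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Temperatures below $N^{-1/2}$}\label{ss:cold}

As $T\to0$ the operator $\beta W$ is no longer small. We use instead that few particles lie outside the Fermi sea or the condensate. For fermions this strategy is familiar from \cite{GS,LSS}. In this subsection $\theta=0$ and $K=\ln N$ for fermions, while $\theta=1$ and $K=N^{-1/4}\ln N$ for bosons.

\begin{proposition}\label{prop:cold}
If $T\le N^{-1/2}$, then $F[H_K-W]\ge F-\Phi(\theta)-\tO(\delta N^{-1/8})$.
\end{proposition}

\begin{proof}
Let $\av{\,\cdot\,}$ be the Gibbs state of $H_K-W$, and let $S$ be its entropy. By the Gibbs variational principle, $F[H_K-W]\ge F[H_K]-\av W$. In view of Lemma~\ref{lem:cut}, we have to bound $\av W$ from above.

Let $\kappa=CK^3$ for fermions and $\kappa=CK^3N\lesssim N^{1/4}$ for bosons. By \eqref{chinorm}, $\sum_\sigma a_\sigma^*(f)a_\sigma(f)\le\kappa$ on states with at most $N$ particles whenever $\|f\|\le\|\chi_y\|$. Since
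\begin{equation}\label{B2}
\av{\Psi|B|\Psi}=\sum_{\sigma,\tau}\int_\Lambda\|a_\sigma(\chi_y)a_\tau(y)\Psi\|^2\dd y ,
\end{equation}
we have $B\le\kappa N$ and $W\le C\kappa\delta$ on $\mathcal H$.

\medskip\noindent\emph{Step 1: The number of excited particles.}
Let $P$ be the projection in $L^2(\Lambda)$ onto the orbitals with $e_k\le e_F$. Let $Q=1-P$ and $\NQ=\sum_iQ_i$. Let $E_0$ be the common ground state energy of $H_0$ and $H_K$. Comparison with a ground state gives $\av{H_K}-TS\le E_0+\|W\|$. The variational principle for $(H_K-E_0)/2$ then implies
\begin{equation}\label{excess}
\av{H_K-E_0}\le2\|W\|+2T\ln\tr e^{-\beta(H_K-E_0)/2}.
\end{equation}

For fermions,
\[
H_K-E_0=\sum_{e_k>e_F}(t_k-e_F)\,n_k+\sum_{e_k\le e_F}(e_F-e_k)(q-n_k).
\]
The logarithm in \eqref{excess} is thus at most $q\sum_k\ln(1+e^{-\beta|t_k-e_F|/2})$, which is $\tO(N)$ by \eqref{tail}. So $\av{H_K-E_0}\lesssim N^{1/2}$. For bounded $e$, counting lattice points gives
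\begin{equation}\label{count}
\#\{k:e_k\le e\}=Ne^{3/2}/(6\pi^2)+O(L^2).
\end{equation}
There are therefore $O(N^{3/4})$ orbitals with $e_F<e_k\le e_F+N^{-1/4}$, and $\NQ\le CN^{3/4}+N^{1/4}(H_K-E_0)$. We obtain $\av\NQ\lesssim N^{3/4}$.

For bosons, $t_k-e_o\ge t_k/2$ for $k\ne o$. By \eqref{tail} and comparison with an integral, the logarithm in \eqref{excess} is at most
\[
q\ln(N+1)-q\sum_{k\ne o}\ln(1-e^{-\beta t_k/4})\le C\ln N+CNT^{3/2}\le CN^{1/4}.
\]
Since $\|W\|\lesssim N^{-5/12}$, we get $\av{H_K-E_0}\lesssim N^{-1/4}$. Now $\NQ\le CL^2(H_K-E_0)$, so $\av\NQ\lesssim N^{5/12}$.

In both cases,
\begin{equation}\label{NQ}
\kappa\,(\av\NQ+1)\lesssim N^{3/4}.
\end{equation}

\medskip\noindent\emph{Step 2: The expectation of $B$.}
Let $P_y=P\chi_y$ and $a_\tau^Q(y)=a_\tau(y)-a_\tau(P_y)$. Then
\[
a_\sigma(\chi_y)a_\tau(y)=a_\sigma(P_y)a_\tau(P_y)+a_\sigma(\chi_y)a_\tau^Q(y)\pm a_\tau(P_y)a_\sigma(Q\chi_y).
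\]
In the norm appearing in \eqref{B2}, each of the last two terms has squared norm at most $\kappa\av{\Psi|\NQ|\Psi}$. For bosons and normalized $\Psi$, the first term has squared norm at most $N^2\int u_o^4=\frac{27}8N=NA(1)$. For fermions it vanishes if $\sigma=\tau$, so its squared norm is at most $q(q-1)\int P(y,y)^2\dd y$.

By \eqref{count}, the filled Fermi sea, with $n_k=q$ for $e_k\le e_F$, has $q\tr P=N+O(L^2)$ particles. It also satisfies \eqref{planes}. As in the proof of Lemma~\ref{lem:two}, it follows that
\begin{equation}\label{sea}
q^2\int_\Lambda P(y,y)^2\dd y=N+\tO(L^2),\qquad \int_{[0,1]^3}|qP(Lz,Lz)-1|^2\dd z\lesssim L^{-1}.
\end{equation}
The triangle inequality and \eqref{NQ} now give, for both statistics,
\begin{equation}\label{Bcold}
\av B\le NA(\theta)+\tO(N^{7/8}).
\end{equation}

\medskip\noindent\emph{Step 3: The expectation of $X^2$.}
Write $v=v_\theta(\cdot/L)=vQ+QvP+PvP$. For normalized $\Psi\in\mathcal H$ we have $\|Q_i\Psi\|^2=\av{\Psi|\NQ|\Psi}/N$. Moreover, for $i\ne j$,
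\[
\av{(QvP)_i\Psi|(QvP)_j\Psi}=\av{(PvQ)_j\Psi|(PvQ)_i\Psi}.
\]
Hence
\[
\Big\|\sum_i(vQ+QvP)_i\Psi\Big\|^2\le CN\big(\av{\Psi|\NQ|\Psi}+1\big).
\]
For bosons $PvP=0$, because $\int v_1\nu_1=0$. For fermions we diagonalize $PvP$ on the range of $P$. This shows that $\sum_i(PvP)_i-q\tr Pv$ commutes with the number of holes $q\tr P-N+\NQ$, and is bounded in modulus by $C$ times that number. Its square is therefore at most $CN(L^2+\NQ)$. Also $q\tr Pv=\tO(N^{5/6})$, by \eqref{sea} and $\int v_0=0$. With \eqref{NQ} we obtain in both cases
\begin{equation}\label{Xcold}
\kappa\av{X^2}\lesssim N^{-1/4}.
\end{equation}

\medskip\noindent\emph{Step 4: Conclusion.}
Let $\ve=N^{-1/8}$. Lemma~\ref{lem:ons} and $g_i\ge cb$ imply
\[
g_i^{-1}\le G(\theta)^{-1}+Cb^{-1}(\ve+X_i^2/\ve).
\]
Since $X_i$ commutes with $B_i$ and $X_i=X+O(1/N)$, we have by \eqref{crude}, for normalized $\Psi\in\mathcal H$,
\[
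\sum_i\av{\Psi|X_i^2B_i|\Psi}=\sum_i\|B_i^{1/2}X_i\Psi\|^2\le2\av{X\Psi|B|X\Psi}+CK^3\le2\kappa N\|X\Psi\|^2+CK^3 .
\]
In the last step we used that $X\Psi\in\mathcal H$. By \eqref{Bcold} and \eqref{Xcold},
\[
\av W\le\frac{4\pi\av B}{G(\theta)}+\frac Cb\Big(\ve\av B+\frac{\kappa N\av{X^2}+K^3}\ve\Big)\le\Phi(\theta)+\tO(\delta N^{-1/8}). \qedhere
\]
\end{proof}

\section{Asymptotics of the free energy and the Gibbs state}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:W} and~\ref{prop:up} give
\[
F-F_g\ge\EE\,\Phi(n_o/N)-\tO(\delta N^{-1/12}).
\]
For $T\ge N^{-1/2}$, the matching upper bound follows from Propositions~\ref{prop:op}, \ref{prop:W} and~\ref{prop:warm}.

For $T\le N^{-1/2}$ we use Propositions~\ref{prop:op} and~\ref{prop:cold}, and it remains to compare $\Phi(\theta)$ with $\EE\,\Phi(n_o/N)$. For fermions, $n_o\le q$ at every temperature. For bosons, \eqref{geom} gives
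\begin{equation}\label{depl}
\EE(N-n_o)\le q\sum_{k\ne o}\frac1{e^{\beta(e_k-e_o)}-1}\le CNT^{3/2}.
\end{equation}
By \eqref{Phi}, the two quantities thus differ by $O(\delta N^{-3/4})$. Since $N^{-1/12}(\ln N)^C\le N^{-1/13}$ for large $N$, this proves \eqref{main} and all the statements about fermions.

For bosons, \eqref{limit} follows from \eqref{main} and the classical fact that $\EE|n_o/N-\theta_*|\to0$. This is obvious for $\beta=\infty$, and we recall the argument for $\beta<\infty$. The sum in \eqref{depl} is a Riemann sum, so $\EE(N-n_o)\le(\rho_c+o(1))N$. Hence $\liminf\EE\,n_o/N\ge\theta_*$. Let $Z_m$ be the partition function of $m$ free bosons in $\Lambda$ with one-particle energies $e_k-e_o$. It is non-decreasing in $m$, and therefore
\[
\mathbb P(n_o\ge sN)\le(N+1)^q\,Z_{\lfloor(1-s)N\rfloor}/Z_N .
\]
The free energy density of the ideal Bose gas is strictly decreasing in the density up to $\rho_c$, and constant above $\rho_c$ (see, e.g., \cite{ZUK}). For $\theta_*<s<1$ the right side is thus exponentially small in $N$. The two bounds together give the stated convergence.
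\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
Let $K=\ln N$ and $\mathcal F(H)=\tr H\Gamma_g+T\tr\Gamma_g\ln\Gamma_g$. Proposition~\ref{prop:op} gives $\mathcal F(H_K-W)\le F_g$. By the variational principle and Propositions~\ref{prop:up} and~\ref{prop:warm},
\[
\mathcal F(H_K)=2\mathcal F(H_K-W)-\mathcal F(H_K-2W)\le2F_g-F[H_K-2W]\le F+\tO(\delta N^{-1/12}).
\]
The relative entropy of $\Gamma_g$ with respect to $\Gamma_K$ equals $\beta(\mathcal F(H_K)-F[H_K])$. By Lemma~\ref{lem:cut} it is $\tO(N^{-3/4})$ for fixed $\beta$. By Pinsker's inequality it is at least $\frac12\|\Gamma_g-\Gamma_K\|_1^2$. Since $\|\Gamma_K-\Gamma_0\|_1$ is negligible, we obtain $\|\Gamma_g-\Gamma_0\|_1\lesssim N^{-3/8}$, which implies the claim.
\end{proof}

\end{document}
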